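# Proof of interwoven long-range order in a random-field magnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bender and Vojta recently reported Monte Carlo evidence for an "implectic" phase, in which a nematic random field splits a stripe magnet into two interpenetrating networks that each carry long-range order. We prove that this phase exists in their layered $J_1$–$J_2$ Ising model, for random fields that are constant on cubic cells of odd side $\ell$. Both networks order at low temperature once the product of the field strength and $\ell$ exceeds a constant, so arbitrarily weak fields suffice. For a class of strong bimodal fields, we also determine the thermodynamic limit. The nematic order parameter vanishes, and the two stripe order parameters have the same nonzero magnitude. The limit consists of exactly four pure states, although the only exact symmetry of a sample is spin reversal.

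---

*Introduction:* Random fields destroy discrete symmetry breaking in two dimensions [1,2]. In three dimensions they do so only if they are strong enough to create domains. Bender and Vojta [3] asked what happens when the field couples to a vestigial order parameter [4] instead of the primary one. They argued that the domains then form two percolating networks, each of which can order. They supported this by simulations of up to $56^3$ spins. A related picture, decoupling into diluted Ising models, arises in renormalization-group work on cubic random anisotropy [5].

To our knowledge, the existence of the implectic phase has not been proved. The known theorems on random-field magnets [6–9] show that an order of the *clean* system survives *weak* disorder. Implectic order has no clean counterpart, because the disorder creates the pattern that orders. In addition, the model is frustrated, and the walls between the networks have an extensive energy.

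In this Letter, we give a proof. It uses the Ding–Zhuang idea of transforming the disorder together with the spins [7], and the multiscale counting of Ref. [10]. That method has been combined with coarse graining in Ref. [8] and with lattice translations in Ref. [9]. The new ingredients are a sharp subtraction of the wall energy and a coarse graining on the two random networks. Together they reduce the strong-disorder problem to a weak-disorder one.

We first define the model and state two theorems, and then discuss their scope. The complete proofs are in the Supplemental Material below.

*Model and random field:* On a periodic cubic lattice of $N=L^3$ sites, the Hamiltonian of Ref. [3] is
$$
H=-J_1\sum_{\langle ij\rangle}S_iS_j-J_2\sum_{\langle\langle ij\rangle\rangle}S_iS_j-J_\perp\sum_{\langle ij\rangle_\perp}S_iS_j+\sum_i\phi_i\eta_i . \tag{1}
$$
The first three sums run over in-plane nearest neighbors, in-plane diagonals, and vertical bonds, and
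$$
\eta_i=\tfrac14S_i(S_{i+\hat x}+S_{i-\hat x}-S_{i+\hat y}-S_{i-\hat y}).
$$
We allow any $J_1,J_\perp>0$ and $J_2<-J_1/2$. This includes the simulated values $J_1=-J_2=J_\perp=1$. The order parameters are
$$
\psi_x=\frac1N\sum_i(-1)^{y_i}S_i,\qquad \psi_y=\frac1N\sum_i(-1)^{x_i}S_i,\qquad \eta=\frac1N\sum_i\eta_i. \tag{2}
$$

Divide the lattice into cubic *cells* $v$ of odd side $\ell$, which sets the disorder correlation length. In cell $v$, let $\phi_i=\phi_v=W\Phi_v$ with $0<|\Phi_v|\le1$. The field $\Phi$ is generated from independent, identically distributed variables $\omega_u$ by a fixed translation-covariant rule of finite range. Its law is invariant under $\Phi\to-\Phi$ and under $x\leftrightarrow y$.

Cells with $\Phi_v<0$ have *type $x$* and favor the pattern $\pm(-1)^{y_i}$. The others have *type $y$* and favor $\pm(-1)^{x_i}$. A *cluster* is a maximal face-connected set of cells of one type.

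Distances are measured in the maximum norm. A set is *$*$-connected* if it is connected through faces, edges, or corners. At scale $k$, a cell is *long* if its cluster has diameter at least $k/2$, and *short* otherwise. We use two percolation conditions. Each is required to hold for a given cube of $k^3$ cells with probability at least $1-Ce^{-ck}$.

**(P)** The cube contains long cells of both types. Any two long cells of equal type within distance $k$ of it are joined by a path of that type within distance $10k$ of it.

**(P′)** No $*$-connected set of short cells of diameter at least $k$ meets the cube.

The two *networks* are the largest clusters of each type, or the infinite clusters on the infinite lattice. Under (P), each has density $\theta>0$. Section S1 treats two examples.

- *Independent cells:* the $\Phi_v$ are independent. This field satisfies (P).
- *Merged cells:* the signs are drawn independently, and small islands are then absorbed into nearby large clusters. This field satisfies (P) and (P′), with $\theta$ as close to $1/2$ as desired.

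In both examples, $\phi_i$ may be uniform on $(-W,W)$ as in Ref. [3], or bimodal.

*Results:* Probabilities refer to the disorder and the thermal fluctuations together.

**Theorem 1.** *Assume (P), and fix $\delta>0$ and $W_{\max}<\infty$. There are a constant $\lambda$ and an even integer $K$ with the following property. Let*
$$
\lambda/\ell\le W\le W_{\max},\qquad 0<T\le 1/(\lambda\ell), \tag{3}
$$
*and let $L$ be a sufficiently large multiple of $K\ell$. With probability at least $1-\delta$, there are signs $a,b=\pm1$ such that*
$$
S_i=a(-1)^{y_i}\ \text{on the $x$ network},\qquad S_i=b(-1)^{x_i}\ \text{on the $y$ network}, \tag{4}
$$
*apart from a set of density at most $\delta$, and*
$$
a\psi_x,\ b\psi_y\ \ge\ 2\theta-\tfrac12-\delta,\qquad |\eta|\le\delta. \tag{5}
$$
*On the infinite lattice, for almost every field, each of the four pairs $(a,b)$ is realized in this sense by a Gibbs state.*

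For merged cells, both stripe order parameters can thus be made arbitrarily close to $1/2$ in magnitude in the same sample. The second theorem removes the tolerance on $\eta$.

**Theorem 2.** *Assume (P), (P′), $\theta>1/4$, and $\phi_i=\pm W$. Let $W\ge W_1$, where $W_1$ depends only on the exchange couplings. Take $\ell$ large enough and then $T>0$ small enough. There is a nonrandom $\psi_0>0$ such that*
$$
\eta\to0,\qquad |\psi_x|\to\psi_0,\qquad|\psi_y|\to\psi_0 \tag{6}
$$
*in probability, as $L\to\infty$ through multiples of $K\ell$ for a suitable even $K$. The joint law of field and spins converges to an equal mixture of four states. For almost every field, these are extremal Gibbs states with $(\psi_x,\psi_y)=(\pm\psi_0,\pm\psi_0)$ and $\eta=0$.*

The proofs have four steps.

1. We compute the tension of a wall between unlike cells and subtract it. The remaining energy is nonnegative except near rare cells with very small fields (Sec. S2).
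2. Boxes of $K^3$ cells receive a label $(a,b)$. The label can change only near an atypical field configuration or an excess energy above $K^{8/5}\ell^2$ (Sec. S3).
3. A region with a wrong label is corrected by spin reversal and, if needed, by shifting spins and field through one cell. The resulting free-energy change is at most $K^{31/20}\ell^2$ per contour box, so a Peierls argument applies (Secs. S4 and S5).
4. For bimodal fields, two replicas with the same label agree on closed surfaces. This gives extremality, and then (6) follows by symmetry (Sec. S6).

*Discussion:* At high temperature the Gibbs state is unique by Dobrushin's criterion. The theorems therefore establish a phase transition. Condition (3) also bounds the disorder threshold for coexisting stripes by a constant over the correlation length. This is the form suggested by the Imry–Ma estimate of Ref. [3]. We do not prove a matching lower bound.

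The fourfold degeneracy is not explained by spin reversal, which preserves the product $ab$. The relative sign is itself subject to a random field. In the bimodal pattern (4), for example, a horizontal face between unlike cells at position $v$ contributes $-J_\perp ab(-1)^{v_x+v_y}$ to the energy. Percolation of the two networks is therefore only part of the mechanism. The variable $ab$ must also survive this second random field, which is what step 3 proves.

The results have the following limits. The field is piecewise constant and the constants are not evaluated, so the specific point simulated in Ref. [3] is not covered. The exact vanishing of $\eta$ is proved only under the assumptions of Theorem 2. For independent cells, the network order (4) is unconditional. The bound (5) on the total $\psi_{x,y}$ is useful only if $\theta>1/4$, which we prove only for merged cells.

*Applications:* Reference [3] proposed implectic order for materials such as GdRhIn$_5$ and asked how to distinguish it from macroscopic phase coexistence. Theorem 2 answers this within the model. Each of the four states is ergodic, so a typical large subvolume shows both stripe Bragg peaks, with an intensity ratio approaching one. In a macroscopic mixture of uniform stripe phases, a typical subvolume shows only one.

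*Conclusions:* The implectic phase is an equilibrium phase of the Hamiltonian (1) with finite-range disorder. Table I summarizes what is proved. Smoothly varying fields and the critical behavior remain open.

| Field | Order on both networks | Total $\psi_x$ and $\psi_y$ | Magnitude of $\eta$ |
|---|---|---|---|
| Independent cells | yes | nonzero if $\theta>1/4$ | $\le\delta$ |
| Merged cells | yes | nonzero | $\le\delta$ |
| Merged cells, strong bimodal | yes | nonzero, equal magnitude | $0$ |

Table I. Proved low-temperature properties.

---

# Supplemental Material

The constants $c,C>0$ may depend on the couplings, on $W_{\max}$, and on the rule generating $\Phi$. They do not depend on $k,K,\varepsilon,\ell,T,L$. Parameters are chosen in the following order.

1. Take $k$ even and large, and set $K=k^{30}$.
2. Take $\varepsilon\le K^{-4}$ small.
3. Take $\lambda$ so large that (3) implies $\varepsilon\ell\ge4$, $T\ell\le\varepsilon$, and $\mathbb P(|\phi_v|<1/(\varepsilon^2\ell))\le\varepsilon$.

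A cell is *strong* if $|\phi_v|\ge1/(\varepsilon^2\ell)$, and *weak* otherwise.

We repeatedly use the isoperimetric inequality in a grid [11]. Let $X$ fill at most half of a box whose sides are comparable to $s$, and let $\partial X$ be its edge boundary inside that box. Then $|X|\le C|\partial X|^{3/2}$, and hence $|X|\le Cs|\partial X|$.

## S1. Percolation of the random field

Under (P), cubes of a large fixed side that have the stated property percolate, so $\theta>0$. Applying (P) at scale $\lceil\ln^2L\rceil$ shows that, with probability tending to one, all long cells of one type on the torus are connected. By finite-range dependence, their density tends to $\theta$.

*Independent cells.* The site percolation threshold of the cubic lattice is below $1/2$ [12]. Above the threshold, with probability at least $1-Ce^{-cs}$, a cube of side $s$ contains a crossing cluster and no other cluster of diameter at least $s/20$ [13]. Apply this, for both types, to the given cube and to the concentric cube of side $5k$. Every long cell is connected to distance at least $k/4$. Hence (P) holds, even with $2k$ in place of $10k$.

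*Merged cells.* Draw independent symmetric signs and fix a large $\rho$. Call a cell an *anchor* if it is long at scale $\rho$. Each cell adopts the sign of its nearest anchor in graph distance, provided one lies within graph distance $3\rho$. Otherwise it keeps its sign. Ties are broken by independent continuous marks attached to the anchors. The amplitudes $|\Phi_v|$ are drawn independently.

Anchors keep their signs. All cells on a shortest path from a cell to its anchor choose that same anchor. Each assigned cell is therefore connected to its anchor in the new field.

Tile the lattice by cubes of side $\rho$. Call a cube *regular* if the event just established for the original signs holds, at scale $\rho$, for all tiles within distance $4\rho$. Regularity has a bounded dependence range in units of tiles, and its probability tends to one as $\rho\to\infty$.

Let $U$ be the complement of the infinite $*$-clusters of regular cubes. By the usual Peierls counting, $U$ has arbitrarily small density, and the diameters of its $*$-components have exponential tails. Every cell outside $U$ is connected, within distance $3\rho$, to an infinite cluster of the original signs. This gives (P′), and $\theta\to1/2$ as $\rho\to\infty$.

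With probability at least $1-Ce^{-ck}$, every long cell near a given cube of side $k$ is thus joined to such an infinite cluster within distance $k/4+3\rho$. The result for independent signs, at scales $k$ and $2k$, now gives (P).

## S2. Energy of domains and walls

Write the field term as $\sum_b\kappa_bS_b$, where $S_b=S_iS_j$ and $\kappa_b=\pm(\phi_i+\phi_j)/4$. The upper sign applies to $x$ bonds and the lower sign to $y$ bonds. Call a bond *unsatisfied* if $\kappa_bS_b>0$.

Let $p_i$ be the in-plane plaquette with lower left corner $i$. Up to a constant, $H=\sum_iu_i$ with
$$
u_i=h(p_i)+\frac12\sum_{b\subset p_i}(|\kappa_b|+\kappa_bS_b)+\frac{J_\perp}4\sum_{j\in p_i}(1-S_jS_{j+\hat z}). \tag{S1}
$$
Here $h=0$ for the four stripe plaquettes and $h=2|J_2|$ if the product of the four spins is $-1$. Ferromagnetic and Néel plaquettes have $h=4|J_2|\mp2J_1>0$. Thus $0\le u_i\le C$.

For face-adjacent cells $v,w$, put $f=|\phi_v|$ and $g=|\phi_w|$, and define the wall tension
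$$
\gamma_{vw}=\begin{cases}0&\text{equal types},\\ J_\perp&\text{unlike types, horizontal face},\\ 2|J_2|+\min\{\tfrac14|f-g|,\ \tfrac32\min(f,g)\}&\text{unlike types, lateral face}.\end{cases} \tag{S2}
$$

Let $d=\lceil\varepsilon\ell\rceil$. The shifted cells $Q_v=\ell v+[d,\ell+d)^3$ partition the lattice. Each contains the *core* $\ell v+[d,\ell-d)^3$ and three *slabs*. A slab is obtained by replacing one factor $[d,\ell-d)$ of the core by $[\ell-d,\ell+d)$. It consists of $(\ell-2d)^2$ *chains* of $2d$ sites perpendicular to a face. Define
$$
e_v=\frac1{\ell^2}\Big[\sum_{i\in Q_v}u_i-(\ell-2d)^2\sum_{w-v\in\{\hat x,\hat y,\hat z\}}\gamma_{vw}\Big]. \tag{S3}
$$
Then $H=\ell^2\sum_ve_v$, up to a spin-independent term.

Given signs $\sigma_v$, the *reference configuration* $R^\sigma$ equals $\sigma_v(-1)^{y_i}$ on $x$ cells and $\sigma_v(-1)^{x_i}$ on $y$ cells, with one modification. At a lateral face between unlike cells with $f>7g$, the pattern of $v$ is continued one site into $w$. Sites claimed by two faces are left unchanged.

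We write $R^{ab}$ when $\sigma=a$ on all $x$ cells and $\sigma=b$ on all $y$ cells. A face between cells of equal type is *broken* if $\sigma_v\ne\sigma_w$.

Conversely, a spin configuration defines signs $\sigma_v(S)$. Of the two patterns favored by $v$, take the one that matches more core plaquettes, with ties resolved as $+$.

**Lemma 1.**

(a) *Always $e_v\ge-C$. If $v$ and its neighbors are strong, then $\ell^2e_v$ is at least the sum of $u_i$ over the core and the equal-type slabs of $Q_v$. In particular, $e_v\ge0$.*

(b) *If $\sigma$ breaks no face of $v$, then $0\le e_v(R^\sigma)\le C\varepsilon$.*

(c) *Where all cells and their neighbors are strong, $S$ differs from the favored pattern with sign $\sigma_v(S)$ on at most $C\ell^3(e_v+\varepsilon)$ sites of $v$. A face broken by $\sigma(S)$ has $e_v+e_w\ge c$.*

*Proof.* (a) The first claim holds because $\gamma$ is bounded. For the second, we show that every chain between unlike strong cells costs at least $\gamma_{vw}$.

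A lateral chain is a ladder of plaquettes whose rungs are parallel to the face. The two cells favor opposite values of the rung product $S_b$. Inside $v$, an unsatisfied inner rung costs $f$ and an unsatisfied leg costs $f/2$; the same holds in $w$ with $g$. An unsatisfied leg across the face costs $|f-g|/4$.

If all inner rungs on one side are unsatisfied, the cost is at least $(d-1)\min(f,g)\ge1/(2\varepsilon)\ge\gamma_{vw}$. Otherwise, on passing from $v$ to $w$, the rung product switches at some plaquette from the value favored by $v$ to that favored by $w$. This plaquette has spin product $-1$, so it costs $2|J_2|$ and its two legs have opposite $S_b$. If it straddles the face, its legs add $|f-g|/4$. If it does not, one leg and one rung add at least $\frac32\min(f,g)$.

For a vertical chain, suppose that one side has no plaquette in a favored pattern. Each plaquette on that side then has an unsatisfied bond, and the cost is at least $d\min(f,g)/2\ge J_\perp$. Otherwise the chain contains an $x$-stripe and a $y$-stripe plaquette. These differ at two of their four positions, which forces two antiparallel vertical bonds costing $J_\perp/2$ each.

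(b) The reference configuration attains these chain bounds for all $f$ and $g$. The displacement rule selects the smaller alternative in (S2). The core and the equal-type slabs cost nothing. In the rest of $Q_v$, only the $O(d\ell)$ sites within distance 2 of a face contribute.

(c) A core plaquette in neither favored pattern costs at least $f/2$. There are at most $2\varepsilon^2\ell^3e_v$ of these.

Let $X$ be the set of core plaquettes in the favored pattern with sign $+$. Two stripe plaquettes that share a bond belong to the same pattern. Two vertically adjacent plaquettes that differ have an antiparallel vertical bond. Each edge of $\partial X$ therefore costs at least $c$, and $|\partial X|\le C\ell^2e_v$. By isoperimetry, $X$ or its complement has at most $C\ell^3e_v$ elements. Adding the $C\varepsilon\ell^3$ sites outside the core proves the first claim.

For a broken face, use the same argument on the box formed by the two cores and the slab between them. Both $X$ and its complement have at least $(\ell-2d)^3-C\ell^3(e_v+e_w)$ elements. The smaller one has at most $C\ell^3(e_v+e_w)$. Hence $e_v+e_w\ge c$. ∎

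We also need a gluing estimate. Let $R=R^\sigma$ have no broken face, and let $X$ be any set of sites. Let $S'$ equal $R$ on $X$ and $S$ elsewhere, and let $S''$ be the opposite combination.

The identity $u_i(S')+u_i(S'')=u_i(S)+u_i(R)$ can fail only if the support of $u_i$ straddles the boundary of $X$ and contains a site where $S\ne R$. Let $n_v$ count such $i$ in $Q_v$. By Lemma 1(b),
$$
e_v(S')+e_v(S'')\le e_v(S)+C\varepsilon+Cn_v/\ell^2. \tag{S4}
$$

## S3. Coarse graining

Group the cells into *blocks* of side $k$ and *boxes* of side $K$. From now on, "long" and "short" refer to this $k$, and distances are in units of cells unless stated otherwise.

A box is *good* if all cells within distance 1 of it are strong and the event in (P) holds for each of its blocks. Otherwise it is *bad*. Badness has probability at most $CK^3(\varepsilon+e^{-ck})$, and it is independent for boxes that do not touch.

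In each block of a good box, choose one long cell of each type by a fixed rule. Their signs $\sigma(S)$ form the *label* $(a,b)$ of the block.

Given a label $(a,b)$, define signs $\sigma^*$ as follows. On each short cluster where $\sigma(S)$ is constant, let $\sigma^*=\sigma(S)$. On all other cells, let $\sigma^*$ be $a$ or $b$ according to type. Then $\sigma^*$ has no broken face.

**Lemma 2.** *Let $V$ be a cube of blocks of side at most $3K$, whose $11k$-neighborhood $V^+$ lies in good boxes. Put $E=\sum_{v\in V^+}e_v$. All but $CE^{3/2}$ blocks of $V$ carry its most frequent label. For that label,*
$$
\#\{i\in V:S_i\ne R_i^{\sigma^*}\}\le C\ell^3(\varepsilon K^3+E+k^3E^{3/2}). \tag{S5}
$$

*Proof.* By Lemma 1(c), at most $CE$ blocks of $V$ have a broken face within distance $10k$. Take any other block. By (P), all long cells of one type within distance $k$ of it have the same sign. It therefore shares its label with its neighbors. Moreover, $\sigma(S)$ is constant on each short cluster meeting it.

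Each label class thus has edge boundary at most $CE$. By isoperimetry, all classes but the largest have at most $CE^{3/2}$ blocks. The number of blocks near broken faces is an integer at most $CE$, so it is also at most $CE^{3/2}$. On all remaining blocks, $\sigma(S)=\sigma^*$. Lemma 1(c) now gives (S5). ∎

A box is *hot* if the sum of its $e_v$ exceeds $K^{8/5}$. It is *correct* if it and its 26 neighbors are good and not hot.

Give a correct box the most frequent label in the concentric cube of side $2K$. By Lemma 2, that cube has at most $CK^{12/5}$ blocks with another label. The cubes of two touching boxes share at least $(K/k)^3=K^{29/10}$ blocks. Hence **touching correct boxes have the same label**. In a correct box, (S5) gives
$$
\#\{i:S_i\ne R_i^{\sigma^*}\}\le C\ell^3K^{5/2}. \tag{S6}
$$

## S4. Peierls estimate

The *collar* of a set $\Gamma$ of boxes consists of the boxes outside $\Gamma$ that touch it. Call a $*$-connected set $\Gamma$ *admissible* if:

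- at least one tenth of its boxes are incorrect;
- all collar boxes are correct;
- in each $*$-component $Y$ of its complement, the collar boxes share one label.

**Lemma 3.** *For any $M$, the parameters can be chosen so that the following holds uniformly in $L$ and $m$. With probability at least $1-p_m$, where $p_m=\exp(-Mm^{1/4})$, there is no admissible set of $m$ boxes within $2m$ box lengths of the origin.*

*Proof.* There are at most $C^m$ candidate sets $\Gamma$.

*Step 1: energy stored in $\Gamma$.* Any $r$ boxes include $r/27$ that do not touch one another. A union bound therefore gives the following two properties for all candidates, except with probability $e^{-2Mm}$.

- Fewer than $m/540$ boxes of $\Gamma$ are bad.
- Fewer than $m/K^3$ boxes of $\Gamma$ have a weak cell within distance 1.

The second property uses that $\varepsilon$ is chosen after $K$.

Every incorrect box is, or touches, a hot or bad box. That box is itself incorrect, so it cannot lie in the collar. An admissible $\Gamma$ thus contains at least $m/270$ hot or bad boxes, of which at least $m/540$ are hot. Lemma 1(a) gives
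$$
\sum_{v\in\Gamma}e_v\ge K^{8/5}m/540-Cm. \tag{S7}
$$

*Step 2: shifting the disorder.* Let $\omega'$ be an independent copy of $\omega$. For a union of boxes $A$, define
$$
\omega^A_u=\begin{cases}\omega_u&u\notin A,\\ \omega_{u-\hat x}&u\in A,\ u-\hat x\in A,\\ \omega'_u&u\in A,\ u-\hat x\notin A.\end{cases}
$$
No variable is used twice, so $\omega^A$ has the law of $\omega$. Put
$$
F(\omega)=\frac T{\ell^2}\ln\sum_S\exp\Big(-\frac{\ell^2}T\sum_ve_v\Big).
$$

Changing one $\omega_u$ changes $F$ by at most $C$. To see this, overwrite the boundedly many affected cells by a pattern favored by their new field. This raises $\sum_iu_i$ by at most $C\ell^2$, and the subtracted tensions change by at most $C\ell^2$. The map is at most $2^{C\ell^3}$-to-one, and $T\ell\le1$.

For two sets $A,B$, the arrays $\omega^A$ and $\omega^B$ use the same variables outside $D=(A\triangle B)\cup((A\triangle B)+\hat x)$. Conditional on those variables, both arrays are independent and identically distributed on $D$. Hence $F(\omega^A)$ and $F(\omega^B)$ have equal conditional means. The bounded-differences inequality [14] yields
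$$
\mathbb P\big(|F(\omega^A)-F(\omega^B)|>t\big)\le4\exp\Big(-\frac{ct^2}{K^3|A\triangle B|}\Big), \tag{S8}
$$
where $|A\triangle B|$ counts boxes.

*Step 3: a bound for all regions at once.* We follow Ref. [10]. Let $A$ be a union of $*$-components of the complement of a candidate $\Gamma$. It has at most $6m$ boundary faces.

For each $j$, fix a rectangular grid on the torus with spacings of between $2^j$ and $2^{j+1}$ boxes. Use single boxes for $j=0$, and end with the whole torus as one piece. Let $A_j$ be the union of the pieces that $A$ fills more than half. By isoperimetry, $|A\triangle A_j|\le C2^jm$.

Two adjacent pieces, one inside $A_j$ and one outside, together contain at least $c4^j$ boundary faces of $A$. There are thus at most $r=Cm4^{-j}$ such pairs, and they determine $A_j$ up to complementation.

Each pair meets $\Gamma$. Order the pairs along a tour of a spanning tree of $\Gamma$, starting from the origin. This encodes them by at most $r$ integer steps of total length at most $Cm$. When $r\ge1$, the number of possible sets $A_j$ is therefore at most
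$$
(Cm/r)^{Cr}\le\exp[C(j+1)m4^{-j}].
$$
When $r<1$, or at the last level, $A_j$ is empty or the whole torus. In both cases $F(\omega^{A_j})=F(\omega)$.

Apply (S8) to all possible pairs $(A_j,A_{j+1})$, with $t_j=K^{31/20}m2^{-j/4}/10$. Each pair fails with probability at most $4\exp(-cK^{1/10}m2^{-3j/2})$. For large $K$, this outweighs the number of pairs. Only levels with $4^j\le Cm$ matter. Summing over them shows that, except with probability $C\exp(-cK^{1/10}m^{1/4})$, all such $A$ obey
$$
|F(\omega^A)-F(\omega)|\le K^{31/20}m. \tag{S9}
$$

*Step 4: erasing $\Gamma$.* Let $\Gamma$ be admissible, and let $Y$ be a component of its complement with label $(a,b)$. Define $\sigma^Y$ as $\sigma^*$, except that short clusters outside $Y$ or within distance $K/20$ of $\Gamma$ are reset to $a$ or $b$. It has no broken face.

Let $S^Y$ equal $S$ on the sites of $Y$ farther than $t$ from $\Gamma$, and $R^{\sigma^Y}$ elsewhere. Vary $t$ over $[K/8,K/4]$ in steps of one lattice spacing. The cuts lie in the collar, at places where $\sigma^Y=\sigma^*$. Each $u_i$ straddles boundedly many of them.

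The collar has at most $26m$ boxes. By (S6), some $t$ therefore has $\sum_vn_v\le C\ell^2K^{3/2}m$, summed over all $Y$. Use (S4) in the collar, where $e_v(S'')\ge0$. Deeper cells are unchanged, so
$$
\sum_Y\sum_{v\in Y}e_v(S^Y)\le\sum_{v\notin\Gamma}e_v(S)+CK^{3/2}m. \tag{S10}
$$

Let $A$ be the union of the components with $ab=-1$. For these components, translate $S^Y$ by $\ell$ sites in the $x$ direction. For every component, then multiply the spins by $a$.

Because $\ell$ is odd, the translation reverses $(-1)^{x_i}$ and preserves $(-1)^{y_i}$. At distances between $K/80$ and $K/30$ from $\Gamma$, each transformed configuration therefore agrees on $Y$ with $R^{++}$ for the field generated by $\omega^A$.

Define $S^\sharp$ to be the transformed $S^Y$ on the part of $Y$ at distance at least $K/40$ from $\Gamma$. Everywhere else, let it be this $R^{++}$. Cells at distance at least $K/40$ keep their energies under the transformation. The remaining cells cost at most $C\varepsilon$ each, by Lemma 1(b). The terms on the left of (S10) that are not used lie in the collar and are nonnegative. Thus
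$$
\sum_ve_v(S^\sharp;\omega^A)\le\sum_{v\notin\Gamma}e_v(S;\omega)+CK^{3/2}m. \tag{S11}
$$

Given $\Gamma$ and the labels, $S^\sharp$ determines $S$ outside $\Gamma$ and its collar. The map $S\mapsto S^\sharp$ is therefore at most $2^{27mK^3\ell^3}$-to-one. This factor is at most $\exp(Cm\ell^2/T)$, because $T\ell K^3\le1$.

Combine (S7), (S9), and (S11). The Gibbs probability that $\Gamma$ is admissible with given labels is at most
$$
\exp\Big[-\frac{\ell^2m}{T}\Big(\frac{K^{8/5}}{540}-K^{31/20}-CK^{3/2}\Big)\Big]\le e^{-cK^{8/5}m}.
$$
Sum over the $C^m$ choices of $\Gamma$ and labels, and add the exceptional probabilities from Steps 1 and 3. ∎

## S5. Proof of Theorem 1

Let the torus have $n^3$ boxes. A *contour* is a $*$-component of the incorrect boxes. Call a set *small* if its diameter is below $n/4$ boxes, and *large* otherwise.

A small $*$-connected set lifts to the infinite lattice and has a well-defined exterior. In each $*$-component of its complement, its collar is $*$-connected [15]. If that collar is correct, it has one label in each component. In particular, small contours are admissible.

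Now let $\Gamma$ be a large $*$-connected set that has a correct collar and contains all large contours. Take a path between two collar boxes in one component of its complement. The path meets only small contours, and $\Gamma$ and both endpoints lie in their exteriors. Rerouting along their exterior collars gives a path of correct boxes. Hence the two labels agree.

Suppose that large contours exist. Join them by shortest paths, each with at most $n/2$ boxes, and add all contours that these paths meet or touch. At least one third of the resulting set is incorrect, so it is admissible. By Lemma 3, this event has probability at most $\sum_{m\ge n/4}p_m$, which tends to zero.

Without large contours, call the boxes exterior to all contours the *sea*. The same rerouting shows that the sea has one label $(a,b)$. A given box lies outside the sea with probability at most $\sum_mp_m+o(1)$. By Markov's inequality, the sea fills an arbitrarily large fraction of the sample with arbitrarily high probability.

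By (S6), $S$ agrees with $R^{\sigma^*}$ on all but a fraction $CK^{-1/2}$ of the sea. The networks consist of long cells, so (4) follows.

Up to errors $O(1/\ell)$, the cell averages in $R^{\sigma^*}$ are as follows. The average of $\eta_i$ is $+1$ on $x$ cells and $-1$ on $y$ cells. The average of $(-1)^{y_i}R_i$ is $\sigma_v^*$ on $x$ cells and zero on $y$ cells.

Each type has limiting density $1/2$, and its long cells have density at least $\theta$. Thus $\eta$ is small, and $a\psi_x\ge\theta-(\frac12-\theta)$ up to a small error. The same holds for $b\psi_y$. This proves (5).

Finally, let $\nu$ be a subsequential limit of the joint law of $(\phi,S)$. The field law in a fixed window does not depend on large $L$. Hence probabilities of local events converge, and the conditional law $\nu_\phi$ is almost surely a Gibbs state. The measure $\nu$ is invariant under cell translations and spin reversal.

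For some $(a,b)$, correct boxes with that label have density close to one with positive probability. This is a tail event that is invariant under box translations. By ergodicity of the field, its $\nu_\phi$-probability is almost surely a positive constant. Conditioning on it gives the required Gibbs state. Spin reversal and translation by one cell give the other three. ∎

## S6. Proof of Theorem 2

Take $W_{\max}=W$, and add the event (P′) for every block to the definition of a good box. The preceding proofs are unchanged.

Call a box *relaxed* if no change of spins within it and its 26 neighbors lowers $H$. The next lemma adapts the decay and density estimates used for minimal surfaces [16].

**Lemma 4.** *If a box $B$ is correct and relaxed, with label $(a,b)$, then $S=R^{ab}$ on every long cell of $B$.*

*Proof. Step 1: decay of the energy.* Take cubes $V_0\supset\dots\supset V_{20}$ concentric with $B$, whose sides decrease from $3K$ to $2K$ in nearly equal steps. Put $E_j=\sum_{v\in V_j}e_v\le27K^{8/5}$.

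Apply Lemma 2 to a cube $V$ with $V^+\subset V_j$ that contains the $K/80$-neighborhood of $V_{j+1}$. In (S4), use its reference configuration and let $X$ be a cube between $V_{j+1}$ and $V$. Choose the best of the $cK\ell$ available cuts, and sum (S4) over $V_j$.

Relaxation gives $\sum e_v(S')\ge\sum e_v(S)$. Nonnegativity gives $\sum e_v(S'')\ge E_{j+1}$. Hence
$$
E_{j+1}\le C\varepsilon K^3+C(E_j+k^3E_j^{3/2})/K\le C/K+CK^{-1/10}E_j .
$$
It follows that $E_{20}\le CK^{-2/5}$.

By Lemma 1(c), $V_{20}$ has no broken face, so $\sigma(S)=\sigma^*$ near $B$. Let $R=R^{\sigma^*}$, which has no displaced walls because the field is bimodal. The set $D=\{i:S_i\ne R_i\}$ fills at most a fraction $CK^{-2/5}$ of each cell near $B$.

*Step 2: rigidity of $R$.* Flip in $R$ a set $X\subset D$ near $B$. Let $n_\parallel$ and $n_z$ count the in-plane and vertical nearest-neighbor bonds that lie inside cells and are cut by $X$. These cost at least $W-2J_1$ and $2J_\perp$ each. All other bonds inside cells or across equal-type faces cost a nonnegative amount.

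The remaining bonds cross faces between unlike cells, or join cells that share only an edge. Their strengths do not depend on $W$, since $\kappa_b=0$ between unlike cells.

Across an unlike face, $R_iR_j$ changes sign when the bond is translated by one in-plane step along the face. Pair up such neighboring bonds. The energy changes of a pair cancel, unless $X$ cuts one of the two in-cell bonds joining their endpoints. All pairs together therefore gain at most $C'n_\parallel$, where $C'$ depends only on the exchange couplings.

Call one layer of one cell a *plate*. The pairing can be chosen so that each plate touches boundedly many unpaired bonds. A plate that is partly in $X$ contributes to $n_\parallel$.

If a plate lies entirely in $X$, at least $\ell^2/2$ vertical bonds of its cell are cut, because $X$ fills less than half of the cell. There are thus at most $2n_z/\ell$ such plates. For $W\ge W_1$ and large $\ell$, isoperimetry in each cell gives
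$$
\Delta H\ge(W-2J_1-C')n_\parallel+(2J_\perp-C'/\ell)n_z\ge c\sum_v|X\cap v|^{2/3}\ge c|X|^{2/3}. \tag{S12}
$$

*Step 3: $D$ does not meet $B$.* Suppose that $i\in D\cap B$. Let $D_r$ be the part of $D$ within $r\le\ell$ lattice spacings of $i$.

Flipping $D_r$ in $S$ does not lower the energy, because $B$ is relaxed. Flipping it in $R$ costs at least $c|D_r|^{2/3}$, by (S12). The sum of these two energy changes involves only bonds from $D_r$ to $D\setminus D_r$. Therefore
$$
c|D_r|^{2/3}\le C(|D_{r+1}|-|D_r|).
$$
Starting from $|D_0|=1$, this gives $|D_\ell|\ge c\ell^3$. For large $K$, that contradicts Step 1. ∎

*Sparseness of defects.* Consider a $*$-connected set of $m$ boxes through the origin, of which at least one tenth are incorrect. If there is no large contour, adding all contours that it meets or touches makes it admissible, by Sec. S5. Under $\nu$, such a set therefore exists with probability at most $\sum_{m'\ge m}p_{m'}$. This is summable in $m$.

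Next fix $W$, $K$, and $\ell$. Only finitely many energy differences can occur in the neighborhood of a box. Conditional on all spins outside that neighborhood, the box is therefore relaxed with probability tending to one as $T\to0$, uniformly in the field. Select well-separated boxes and use a union bound. For small $T$, the probability of a $*$-connected set of $m$ boxes through the origin with $m/10$ unrelaxed boxes is then also summable.

By Borel–Cantelli and Lemma 3, $\nu$-almost surely all contours are finite, and only finitely many surround any box. The sea and its label are thus defined in infinite volume. The label is a tail variable that is invariant under box translations. For each label of positive probability, conditioning gives a measure $\nu^{ab}$. It has the original field marginal, and its conditional laws $\nu^{ab}_\phi$ are Gibbs states.

*Uniqueness for a given label.* For one field, draw two independent configurations from states with the same label. The states may come from different subsequences, and each may be further conditioned on a tail event.

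Call a box *defective* if it is incorrect or unrelaxed in either configuration. In any set of $m$ defective boxes, one of these four defects occurs at least $m/4$ times. By the estimates above, every $*$-component of defective boxes is finite.

Take any cube of boxes that contains a sea box of each configuration, and add all defective components that it meets or touches. The exterior collar of this set is $*$-connected, and it is correct and relaxed in both configurations. It separates those sea boxes from infinity, so it lies in both seas and has label $(a,b)$.

By Lemma 4, the configurations agree on all long cells of this collar. By (P′), every path of interacting sites that crosses the collar visits a long cell. Hence there is no infinite path of disagreement.

Two Gibbs states of the same finite-range interaction coincide if independent samples almost surely have no infinite path of disagreement [17]. Therefore $\nu^{ab}_\phi$ does not depend on the subsequence. It is also unchanged by conditioning on tail events, so it is extremal.

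Under $\nu^{ab}$, spatial averages of local observables are then functions of the field alone. They are constant by ergodicity of the field. Thus $\nu^{ab}$ is ergodic under box translations.

*Symmetry.* The measure $\nu$ has at most four ergodic components. Since $\theta>1/4$, Sec. S5 with small $\delta$ shows that one of them has $\psi_x\psi_y\ne0$. Its images under spin reversal and translation by one cell realize all four sign pairs. These images therefore exhaust the components and have equal weights.

The reflection $x\leftrightarrow y$, combined with $\phi\to-\phi$, preserves $H$ and $\nu$. It exchanges $\psi_x$ and $\psi_y$ and reverses $\eta$. It must fix the unique component with $\psi_x,\psi_y>0$. That component therefore has $\psi_x=\psi_y=\psi_0$ and $\eta=0$. The other three follow by symmetry.

*Return to the torus.* Up to an error probability $\sum_{m>r}p_m+o(1)$, the sea label can be read within $Cr$ boxes of the origin. It is the exterior label of the outermost contour of at most $r$ boxes that contains or surrounds the origin box. If there is no such contour, it is the label of that box.

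The torus measure conditioned on the sea label therefore converges locally to $\nu^{ab}$. It is also invariant under box translations. The mean absolute deviation of a torus average from its $\nu^{ab}$-value is thus at most that of an average over a fixed window of boxes. Letting first $L$ and then the window tend to infinity proves (6). ∎
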